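\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\tits}{\partial_T}
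\newcommand{\geo}{\partial_\infty}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Convex sets without a group action]{Rigidity of convex sets in
symmetric spaces without a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chambers met by the limit set of a proper closed convex subset of an
irreducible higher rank symmetric space lie on an algebraic hypersurface
of bounded degree. In particular, the closed convex hull of sufficiently
many generic rays is the whole space. On the other hand, in rank at least
three there are convex sets whose Tits boundary has circumradius
$>\frac\pi2$ and is not a building. This answers a question of Kleiner
and Leeb.
\end{abstract}

\maketitle

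\section{Introduction}

This paper is concerned with how large a proper convex subset of a higher
rank symmetric space can be. Kleiner and Leeb \cite{KL06} measured the
size of a convex set by its stabilizer. They proved that a closed convex
set with Zariski dense stabilizer splits off every higher rank de Rham
factor. We show that no stabilizer is needed: the same conclusion holds as
soon as the limit set satisfies no algebraic equation of low degree, and
this can be certified by finitely many limit points. We also show that
the metric notion of size proposed in \cite{KL06} does not lead to
rigidity.

Let $X=X_1\times\dots\times X_l$ be the de Rham decomposition of a
symmetric space of noncompact type, and let $G=\isom_o(X)$. Let $\F$ be
the manifold of closed chambers of the Tits boundary $\tits X$. We embed
$\F$ in a real projective space using the Pl\"ucker coordinates of
minimal parabolic subalgebras. A subset of $\F$ is {\em $k$-dense} if
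every homogeneous polynomial of degree at most $k$ which vanishes on it
vanishes on $\F$. Thus a set is Zariski dense if and only if it is
$k$-dense for all $k$.

For a closed convex set $C\subset X$, let $\Ch(C)\subset\F$ be the set of
chambers which contain a point of $\geo C$ having a nonzero component in
every de Rham factor. If $X$ is irreducible, these are simply the
chambers which meet $\geo C$.

\begin{theorem}
\label{main}
Write $X=Y_1\times Y_{\geq2}$, where $Y_1$ collects the rank $1$ factors
and $Y_{\geq2}$ the others. There is a number $k=k(X)$ with the following
property. If $C\subset X$ is closed and convex and $\Ch(C)$ is $k$-dense,
then
$$C=C_1\times Y_{\geq2}$$
for a closed convex set $C_1\subset Y_1$. Moreover, each rank $1$ factor
$X_i$ contains a nonempty set $\hat C_i$, equal to the closed convex hull
of its limit set, such that
$$\prod_i\hat C_i\subset C_1\qquad\text{and}\qquad
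\geo\Big(\prod_i\hat C_i\Big)=\geo C_1 .$$
If $\Ch(C)$ is Zariski dense, then each $\geo\hat C_i$ is infinite.
\end{theorem}

Nothing is assumed about the position of the limit points inside their
chambers. They may be singular, and no two of them need be antipodal.
Convex hulls of finitely many rays are mentioned in \cite{KL06} as being
hard to control. For generic rays we obtain:

\begin{corollary}
\label{rays}
Let $X$ be irreducible of rank at least $2$. There are an integer $m$ and
a nonempty Zariski open set $\Omega\subset\F^m$ such that, whenever
$(\si_1,\dots,\si_m)\in\Omega$ and $\rho_i$ is a geodesic ray with
endpoint in $\si_i$, the closed convex hull of
$\rho_1\cup\dots\cup\rho_m$ is $X$.
\end{corollary}

We also recover \cite[Theorem 1.1]{KL06} for spaces of noncompact type,
and extend it to semigroups:

\begin{corollary}
\label{semigroup}
Let $\Ga\subset G$ be a Zariski dense subsemigroup, and let $C\subset X$
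be a nonempty closed convex set with $\Ga C\subset C$. Then all the
conclusions of Theorem \ref{main} hold for $C$.
\end{corollary}

The theorem in \cite{KL06} allows a Euclidean factor. This is impossible
in Theorem \ref{main}, as the set
$\{(x,t)\in X\times\R\mid t\geq d(o,x)\}$ shows. For groups, the Euclidean
factor is reduced to the noncompact case in \cite[Section 5]{KL06}.

Kleiner and Leeb asked whether a convex subset of a spherical building
whose circumradius exceeds $\frac\pi2$ has to be a building
\cite[Question 1.5]{KL06}. A positive answer would be the natural metric
counterpart of Theorem \ref{main}. The answer is negative, even for
boundaries of convex subsets of symmetric spaces.

\begin{theorem}
\label{example}
Let $X$ be irreducible of rank at least $3$. There is a closed convex set
$C\subset X$ such that
\begin{itemize}
\item $\tits C$ has circumradius $>\frac\pi2$, even if the center is
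allowed to lie anywhere in $\tits X$;
\item $\tits C$ is not a spherical building;
\item $C$ lies neither in a horoball nor in a tubular neighborhood of a
proper symmetric subspace.
\end{itemize}
\end{theorem}

The bound on the rank is optimal, since the question has a positive
answer for convex sets of dimension at most $1$, see \cite{LR11}.

Here is an outline of the proofs. For Theorem \ref{main} we first work in
the Tits boundary. The types of the points which occur in generic
chambers form a cone in the model chamber. This cone is closed under an
operation that imitates taking midpoints, and an argument with reflection
groups shows that it is symmetric under opposition. This produces
antipodal points in $\tits C$. We then use the holonomy of parallel sets
to show that $\tits C$ contains an apartment. These two steps replace
Benoist's theorem on limit cones \cite{Ben97}, which is the way the group
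enters in \cite{KL06}. We finish with the classification of closed top
dimensional subbuildings from \cite{KL06}. The argument is by
contradiction and gives no explicit value for $k$.

The set in Theorem \ref{example} is a perturbed horoball centered at a
regular point. In each maximal flat asymptotic to that point we bend the
horosphere by a convex function, which depends on the flat. These
functions can be matched up although they have no common linear minorant.
The reason is that two adjacent simple root groups do not commute.

We mention some related work. Quint \cite{Qui05} proved a rigidity
theorem for Zariski dense groups which is close to that of \cite{KL06}.
Holonomy of parallel sets was developed by Leeb \cite{Lee00}. Following a
suggestion of Kleiner and Leeb, Balser \cite{Bal06} used it, without a
group action, to study convex sets with $0$-dimensional Tits boundary in
$SL(3,\R)/SO(3)$ and in Euclidean buildings of type $A_2$. Parker and
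Tent \cite{PT10} gave a criterion, in terms of opposite vertices, for a
convex subcomplex to be a subbuilding. Ramos-Cuevas \cite{Ram14} answered
the circumradius question positively for convex subcomplexes in type
$A_n$, for top dimensional ones in type $D_n$, and for top dimensional
fixed point sets of type preserving isometries. A weaker question asks
only for a point fixed by the automorphisms of the convex set. This is
known in dimension at most $2$ \cite{BL05}, and for subcomplexes of thick
buildings, where it is Tits' Center Conjecture \cite{MT06,LR11,Ram13}.
Theorem \ref{example} does not decide the weaker question.

\tableofcontents

\section{Preliminaries}

\subsection{The Tits cone}
Our reference for buildings is \cite{KL97}. Fix $o\in X$, the Cartan
decomposition $\fg=\fk\oplus\fp$ at $o$, a Cartan subspace
$\fa\subset\fp$, and a closed Weyl chamber $\De\subset\fa$. Let $\Pi$ be
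the set of simple roots, $W$ the Weyl group, $w_0$ its longest element,
and $\iota=-w_0$.

The {\em support} of $\la\in\De$ is $\{\al\in\Pi\mid\al(\la)>0\}$. For
$I\subset\Pi$, let $\fa_I$ be the common kernel of the simple roots
outside $I$. Let $W^I\subset W$ be the pointwise stabilizer of $\fa_I$,
and $w^I$ its longest element. We write $\F_I$ for the manifold of faces
of $\tits X$ of type $I$, so $\F=\F_\Pi$. We call $I$ {\em spread} if it
meets every component of the Dynkin diagram.

Let $V$ be the Euclidean cone over $\tits X$. It is a $CAT(0)$ space, and
it is the product of the cones over the $\tits X_i$. We use the words
apartment, chamber and face also for the corresponding subcones. The type
map $\theta:V\to\De$ is $1$-Lipschitz. The point of type $\la$ in a face
$\tau$ is denoted $\tau(\la)$.

For $x,y\in V$, let $x+y$ be twice the midpoint of $x$ and $y$. This is
the usual sum in any apartment containing both points. Convexity of the
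metric gives
\begin{equation}
\label{lip}
d(x+y,x'+y')\leq d(x,x')+d(y,y').
\end{equation}
If $C\subset X$ is closed and convex, then $\tits C$ is a convex subset
of $\tits X$. So the cone over it is a convex cone $Q\subset V$, and
$Q+Q\subset Q$. For any convex cone $Q\subset V$ we let $\Ch(Q)$ be the
set of chambers containing a point of $Q$ whose type has spread support.

\subsection{Dense sequences}
Fix a nonprincipal ultrafilter on $\mathbb N$. The phrase ``almost all
$n$'' refers to it. Let $M$ be a flag manifold, a unipotent group, or a
product of these, with a fixed quasi-projective embedding. It is
irreducible in the Zariski topology. A sequence of subsets $S_n\subset M$
is {\em dense} if, for each $k$, the set $S_n$ is $k$-dense for almost
all $n$. We will use the following facts freely.
\begin{itemize}
\item If $(S_n\cup S_n')$ is dense, then $(S_n)$ or $(S_n')$ is dense
(multiply two polynomials). In particular, density survives the removal
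of proper subvarieties of bounded degree.
\item Products of dense sequences are dense (treat one variable at a
time).
\item The image of a dense sequence under a dominant rational map is
dense (pull back).
\item If $S_n\subset\F_I$ is dense and $g_n\in G$, then $(g_nS_n)$ is
dense ($G$ acts linearly).
\end{itemize}
Consequently, if $S_n\subset\F$ is dense, then for almost all $n$ every
chamber is opposite to some member of $S_n$.

\subsection{Iterated projections}
A face $\tau$ is {\em transverse} to a chamber $\si$ if it is opposite to
a face of $\si$. We denote by $\proj_\tau\si$ the chamber containing
$\tau$ which is closest to $\si$.

\begin{lemma}
\label{projection}
Let $J\subset\Pi$ be spread, and put $w=w^Jw_0$.
\begin{enumerate}
\item Let $\la,\mu\in\De$, where $\la$ has support $J$. If $t$ is large,
depending only on $\la$ and $\mu$, then for every chamber $\si$ and every
$\tau\in\F_J$ transverse to it,
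$$\si(\mu)+\tau(t\la)=(\proj_\tau\si)(w\mu+t\la).$$
\item There is an $m\geq1$ with $w^m=1$ and the following property. Let
$T_n\subset\F_J$ be dense, and let $\si_n\in\F$. Then the sets of
chambers obtained from $\si_n$ by $m$ successive projections, each to a
member of $T_n$ transverse to the current chamber, form a dense sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
An apartment containing $\si$ and $\tau$ can be identified with $\fa$ so
that $\proj_\tau\si=\De$ and $\si=w\De$. The vector $w\mu$ is dominant
for $W^J$, so $w\mu+t\la\in\De$ for large $t$. This proves (1).

Write $\F=G/B$. The chambers obtained from $gB$ by one projection to a
transverse face of type $J$ are those in $gBw^{-1}B/B$. Since $w$ has
finite order, the union of the powers of $Bw^{-1}B$ is a subgroup
containing $B$, hence a parabolic subgroup. If it were proper, $w$ would
fix a nonzero $\nu\in\De$. This is impossible because $J$ is spread: for
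$\la\in\De$ with support $J$,
$$\br{w\nu,\la}=\br{w_0\nu,\la}\leq0<\br{\nu,\la}.$$
So some power of $Bw^{-1}B$ contains the open double coset, and then so
do all higher powers. Choose such an exponent $m$ with $w^m=1$. For a
fixed initial chamber, $m$-fold projection is a dominant rational map
$\F_J^m\dashrightarrow\F$. Translating $\si_n$ to this chamber gives (2).
\end{proof}

\subsection{Cones in a Weyl chamber}
In this subsection $W$ is any finite reflection group on $\fa$ without
nonzero fixed vectors. Let $\nu^+$ be the point of $W\nu$ in $\De$. For
$\la,\mu\in\De$ put
$$\la\oplus\mu=(\la+w_0\mu)^+ .$$
In $V$, this is the type of $\si(\la)+\si'(\mu)$ for opposite chambers
$\si,\si'$.

\begin{lemma}
\label{coxeter}
Let $D\neq\{0\}$ be a nonempty closed cone in $\De$, not assumed convex,
with $D\oplus D\subset D$. Let $\fd$ be its linear span. Then
$w_0\fd=\fd$ and $D=\fd\cap\De$.
\end{lemma}

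\begin{proof}
{\em Step 1: Reduction to the case that $D$ has interior points in
$\fa$.} Choose $\la\in D$ with maximal support $I$. For $\mu\in D$ and
small $t>0$, the point $\la\oplus t\mu$ lies in the $W^I$-orbit of
$\la+tw_0\mu$, and its support contains $I$. By maximality it lies in
$\fa_I$, so it equals $\la+tw_0\mu$. Hence $w_0\fd=\fd$. Repeating this
with a basis of $\fd$ contained in $D$ shows that $D$ has nonempty
interior $D^\circ$ in $\fd$.

The walls not containing $\fd$ cut $\fd$ into cells, one of which is
$\fd_+=\fd\cap\De$, and $w_0\fd_+=-\fd_+$. A generic segment from
$D^\circ$ to $w_0D^\circ$ crosses all the hyperplanes of this
arrangement, one at a time. It has a neighborhood in $\fd$ which is
contained in $WD$. If $c$ is a cell met by the segment and $w_c\in W$
moves $c$ into $\De$, then $w_c$ moves an open subset of $\fd$ into $D$.
Thus $w_c\fd=\fd$ and $w_cc=\fd_+$. For consecutive cells $c,c'$, the
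element $w_{c'}^{-1}w_c$ maps $c$ to $c'$. It fixes their common facet
pointwise, because $\De$ is a strict fundamental domain. So it acts on
$\fd$ as the reflection in that facet.

The arrangement is therefore that of a reflection group on $\fd$ induced
by elements of $W$, with chamber $\fd_+$ and longest element
$w_0|_{\fd}$. It defines the same operation $\oplus$ on $\fd_+$. From now
on we assume that $\fd=\fa$. Let $\omega_j$ be generators of the edges of
$\De$, and let $J=\{j\mid\omega_j\in D\}$.

{\em Step 2: The support of every nonzero element of $D$ meets $J$.}
Let $\la\in D\setminus\{0\}$ have minimal support $K$. We must show that
$|K|=1$. Take $\mu\in D^\circ$ and write $w_0\mu=v+v'$, with $v\in\fa_K$
and $v'\perp\fa_K$. The vector $v'$ is strictly antidominant for $W^K$.
So there is $c>0$ with $\br{e,v'}\leq-c|e|$ for all $W^K$-dominant
$e\in\fa_K^\perp$.

For small $t>0$ put $e_0=0$, and let $e_{i+1}$ be the $W^K$-dominant
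representative of $e_i+tv'$. From
$|e_{i+1}|^2\leq|e_i|^2-2ct|e_i|+t^2|v'|^2$ we get $|e_i|=O(t)$,
uniformly in $i$. Hence, as long as $\la+itv$ stays in a given compact
subset of the open face of type $K$, applying $\oplus\,t\mu$ to $\la$ a
total of $i$ times gives $\la+itv+e_i$. Letting $t\to0$, we see that $D$
contains the ray $\la+\R_+v$ up to and including the point where it
leaves the open face. It does leave, since $\br{v,\la}<0$. By minimality
of $K$ the exit point is $0$, so $v\in\R\la$. As $\mu$ ranges over an
open set, $\fa_K=\R\la$.

{\em Step 3: $\iota J=J$.} This can be checked in each irreducible
component on which $\iota\neq1$. We use fundamental weights in Bourbaki's
numbering, and the fact that $\iota$ respects $\oplus$.
\begin{itemize}
\item Type $A_n$. Here $\omega_a\oplus\omega_b=\omega_{a+b}$, with
indices modulo $n+1$ and $\omega_0=0$. So $\omega_a$ generates
$\omega_{-a}$.
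\item Type $D_n$, $n$ odd. Here $\omega_n\oplus\omega_n=\omega_1$ and
$\omega_n\oplus\omega_1=\omega_{n-1}$.
\item Type $E_6$. Here $\omega_1\oplus\omega_1=\omega_6$,
$\omega_3\oplus\omega_3=\omega_1$ and $\omega_3\oplus2\omega_1=\omega_5$.
Indeed, $\omega_1-\omega_6$, $\omega_3-\omega_5$ and $\omega_3-2\omega_6$
have squared lengths $\frac43$, $\frac43$ and $\frac{10}3$. A dominant
weight of such a length is determined by its class modulo the root
lattice.
\item Type $I_2(p)$, $p\geq3$ odd. The segment from $\omega_1$ to
$w_0\omega_1$ subtends the angle $\pi-\frac\pi p$, so it meets a ray of
the other type.
\end{itemize}

{\em Step 4.} If $\la$ and $\la-t\omega_j$ are dominant and $t\geq0$,
then $\la-t\omega_j=\la\oplus t\iota\omega_j$. By Step 3 we may therefore
decrease the $J$-coordinates of an element of $D$, down to zero, without
leaving $D$. Starting from a regular element, we find an element whose
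support is the complement of $J$. By Step 2 this complement is empty.
Starting from large multiples of a regular element, we now get $D=\De$.
\end{proof}

\section{Convex subsets of the Tits boundary}

In this section we prove:

\begin{prop}
\label{cones}
Let $Q_n\subset V$ be convex cones such that $\Ch(Q_n)$ is $n$-dense.
There are a spread set $I=\iota I$ and subspaces $\fb_n\subset\fa_I$ with
the following properties.
\begin{enumerate}
\item For almost all $n$, the space $\fb_n$ is the span of $\theta(Q_n)$,
it is $w_0$-invariant, and it contains a dominant vector with support
$I$.
\item The sets $F_n=\{\tau\in\F_I\mid\tau(\fb_n\cap\De)\subset Q_n\}$
form a dense sequence.
\end{enumerate}
\end{prop}

The main point is to find antipodes.

\begin{lemma}
\label{antipodes}
For almost all $n$ there is a nonempty relatively open set
$O_n\subset Q_n$ such that, for every $x\in O_n$, some $y\in Q_n$
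satisfies $x+y=0$.
\end{lemma}

\begin{proof}
{\em Step 1: Balancing the factors.} Rescaling the $l$ factors of $V$ by
positive numbers preserves chambers and sums. So we may rescale each
$Q_n$ in this way. Choose a finite $n$-dense set of chambers
$\si\in\Ch(Q_n)$, and points $x_\si\in Q_n\cap\si$ all of whose
components $x_\si^i$ are nonzero. For $t$ in the standard simplex of
$\R^l$, let $S_i(t)$ be the set of those $\si$ for which
$t_i|x_\si^i|=\max_jt_j|x^j_\si|$. The sets
$$A_i=\{t\mid S_i(t)\text{ is $\lfloor n/l\rfloor$-dense}\}$$
are closed and cover the simplex, and $A_i\subset\{t_i>0\}$. By the
Knaster--Kuratowski--Mazurkiewicz lemma they have a common point, and we
rescale by it. Now, for each $i$, the chambers containing a unit vector
of $Q_n$ whose $i$-th component has length $\geq l^{-1/2}$ form a dense
sequence.

{\em Step 2: The cone of generic types.} Let $D$ be the set of
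$\la\in\De$ such that, for every $\eps>0$, the sets
$$\{\si\in\F\mid d(\si(\la),Q_n)<\eps\}$$
form a dense sequence. This is a closed cone. By Step 1 and a finite
covering argument, for each $i$ it contains a vector with nonzero $i$-th
component.

For opposite chambers we have $\si(\la)+\si'(\mu)=\si''(\la\oplus\mu)$,
where $\si''$ is the chamber in a fixed position, depending on $\la$ and
$\mu$, in the apartment of $\si$ and $\si'$. The map
$(\si,\si')\mapsto\si''$ is rational and equivariant, hence dominant. So
\eqref{lip} gives $D\oplus D\subset D$. By Lemma \ref{coxeter},
$D=\fd\cap\De$, where the span $\fd$ of $D$ is $w_0$-invariant. Fix
$\la=\iota\la$ in the relative interior of $D$. Its support $J$ is
spread, and $\fd\subset\fa_J$.

{\em Step 3: If $x_n\in Q_n$ is a bounded sequence, then the ultralimit
$\mu$ of $\theta(x_n)$ lies in $\fd$.} Let $w$ and $m$ be as in Lemma
\ref{projection}, and note that $w\la=-\la$. Put $\mu_0=\mu$ and
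$\mu_i=w\mu_{i-1}+t_i\la$, with $t_i$ so large that part (1) of that
lemma applies. Apply part (2) to chambers $\si_n\ni x_n$ and to the sets
$T_n=\{\tau\in\F_J\mid d(\tau(\la),Q_n)<\eps\}$. By \eqref{lip}, for
almost all $n$ the resulting chambers $\si$ satisfy
$d(\si(\mu_m),Q_n)<(1+\sum t_i)\eps$. Hence $\mu_m\in D$. Since
$\mu_m\in\mu+\R\la$, we get $\mu\in\fd$.

{\em Step 4.} Choose a basis $(\la_i)$ of $\fd$ such that $\la$ is
interior to the cone it spans. Take the $\la_i$ so close to $\la/2$ that
$\la_i$ and $\la-\la_i$ lie in the relative interior of $D$. Let $\rho>0$
be such that the closed $\rho$-balls about $\la$ and the $\la_i$ lie in
$W^J\De$. Let $\eps\in(0,\rho/2)$ be small.

For almost all $n$ there is a chamber $\si$, and there are chambers
$\si',\si_i$ opposite to $\si$, such that $\si(\la)$, $\si'(\la)$ and the
points $\si_i(\iota(\la-\la_i))$ are within $\eps$ of $Q_n$. By
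\eqref{lip}, $\si(\la_i)$ is within $2\eps$ of $Q_n$. Let $\tau,\tau'$ be
the faces of type $J$ of $\si,\si'$. They are opposite. The union of the
apartments containing both is a convex cone $P\subset V$, which splits as
$\fa_J\times V'$. It contains all chambers having $\tau$ or $\tau'$ as a
face, and hence the $\rho$-balls about $\tau(\la)$, $\tau(\la_i)$ and
$\tau'(\la)$.

Put $K=Q_n\cap P$. The orthogonal projection $\pi:P\to\fd$ respects sums.
So $\pi(K)$ is a convex cone containing points within $2\eps$ of $-\la$
and of each $\la_i$. As $\eps$ is small, $\pi(K)=\fd$.

Suppose that $y\in K$ is a unit vector with $\pi(y)=0$. Then
$\tau(\la)+\rho y$ is within $\eps$ of $Q_n$, and its type has distance
$\rho$ from $\fd$. By Step 3, there is no such $y$ for almost all $n$.
Now, given $x\in K$, choose $y\in K$ with $\pi(y)=-\pi(x)$. Then
$x+y\in K$ and $\pi(x+y)=0$, so $x+y=0$. We can take for $O_n$ the
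intersection of $Q_n$ with the open $\rho$-ball about $\tau(\la)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cones}]
For a chamber $\si$, let $\fb_n(\si)$ be the span of
$\theta(Q_n\cap\si)$. Choose $\si_n$ so that $\fb_n=\fb_n(\si_n)$ has the
largest possible dimension $d_n$. The intersection of $Q_n$ with any
apartment is then a convex cone of dimension at most $d_n$.

There is a spread type $J$ such that the faces of type $J$ whose interior
meets $Q_n$ form a dense sequence $(T_n)$. If $\tau\in T_n$ is transverse
to $\si$, then $\fb_n(\proj_\tau\si)\supset w\,\fb_n(\si)$ by Lemma
\ref{projection}(1). By part (2), the sets
$S_n=\{\si\mid\fb_n(\si)=\fb_n\}$ form a dense sequence.

For almost all $n$, every chamber $\si$ is opposite to some
$\si'\in S_n$. Identify their apartment with $\fa$ so that $\si'=\De$. By
the bound on dimensions, its intersection with $Q_n$ lies in $\fb_n$.
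Hence $w_0\fb_n(\si)\subset\fb_n$. It follows that $w_0\fb_n=\fb_n$ and
$\theta(Q_n)\subset\fb_n$. Let $I$ be the support of a relative interior
point of $\fb_n\cap\De$. It is the same for almost all $n$, it is
$\iota$-invariant, and it contains $J$. This proves (1).

An apartment containing $\si_n$ and a point of $O_n$ meets $Q_n$ in a
convex set of dimension $d_n$. Therefore $O_n$ contains a flat
$d_n$-dimensional disk lying in a single chamber $\hat\si$. Take an
apartment containing $\hat\si$ and a point of $Q_n$ opposite to the
center of the disk. In this apartment $Q_n$ contains the linear span of
the disk. So $\hat\si(\fb_n\cap\De)\subset Q_n$.

Finally, let $\si\in S_n$ be opposite to $\hat\si$, and identify their
apartment with $\fa$ so that $\si=\De$. There $Q_n$ contains
$-(\fb_n\cap\De)$ and a relative interior point of $\fb_n\cap\De$, hence
all of $\fb_n$. So the face of type $I$ of $\si$ belongs to $F_n$. This
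proves (2).
\end{proof}

\section{Convex sets with dense limit set}

So far we have used only the convexity of $\tits C$. We now use the
convexity of $C$ itself.

\begin{prop}
\label{topdim}
Let $C_n\subset X$ be closed convex sets such that $\Ch(C_n)$ is
$n$-dense. Then the sets of chambers contained in $\geo C_n$ form a dense
sequence.
\end{prop}

Let $Q_n$ be the cone over $\tits C_n$, and take $I$, $\fb_n$ and $F_n$
from Proposition \ref{cones}. It suffices to show that $I=\Pi$, and that
$\fb_n=\fa$ for almost all $n$.

\subsection{Holonomy}
For opposite $\tau,\tau'\in\F_I$, let $\P(\tau,\tau')\subset X$ be the
union of the maximal flats asymptotic to both. Let $N_\tau$ be the
unipotent radical of the stabilizer of $\tau$, so that
$X=N_\tau\P(\tau,\tau')$. Put $C_n(\tau,\tau')=C_n\cap\P(\tau,\tau')$.

\begin{lemma}
\label{slices}
If $\tau,\tau'\in F_n$ are opposite, then
$C_n(\tau,\tau')=(N_\tau C_n)\cap\P(\tau,\tau')$. In particular this set
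is nonempty, and $uC_n(\tau,\tau')=C_n(\tau,u\tau')$ whenever
$u\in N_\tau$ and $u\tau'\in F_n$.
\end{lemma}

\begin{proof}
Suppose that $p\in\P(\tau,\tau')$, $u\in N_\tau$ and $up\in C_n$. Take
$\la\in\fb_n\cap\De$ with support $I$. Let $\gamma$ be the geodesic with
$\gamma(0)=p$ running from the direction $\tau'(\iota\la)$ to the
direction $\tau(\la)$. Both ends lie in $\geo C_n$, so the convex
function $d(\gamma(t),C_n)$ is bounded, hence constant. For $t\geq0$ we
have $u\gamma(t)\in C_n$, and $d(u\gamma(t),\gamma(t))\to0$ as
$t\to\infty$. So the constant is zero.
\end{proof}

Let $\tau_0,\tau_0'$ be the faces of type $I$ of $\De$ and $-\De$. Write
their stabilizers as $LN$ and $LN^-$, where $L$ is the common Levi
subgroup. We have $\P(\tau_0,\tau_0')=\fa_I\times X_I$, where $X_I$ is a
point or a symmetric space of noncompact type. An element $m\in L$ acts
by a translation $a(m)\in\fa_I$ on the first factor and by an isometry on
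the second. For $g\in N^-LN$, let $\ell(g)\in L$ be its middle component.
The map $\ell$ is rational.

After translating the $C_n$ we may assume that $\tau_0,\tau_0'\in F_n$.
The set $C_n^0=C_n(\tau_0,\tau_0')$ is invariant under translation by
$\pm(\fb_n\cap\De)$, so it splits as $\fb_n\times Z_n$. The convex set
$Z_n$ is bounded. Otherwise it would contain a ray, and $Q_n$ would meet
an apartment in a set of dimension greater than $\dim\fb_n$. After a
further translation by an element of $L$, we may assume that the
circumcenter of $Z_n$ and the point $o$ have the same $X_I$-component.
Let $H\subset L$ be the stabilizer of this point of $X_I$. The sets
$$U_n=\{u\in N\mid u\tau_0'\in F_n\},\qquad
U_n^-=\{v\in N^-\mid v\tau_0\in F_n\}$$
form dense sequences.

\begin{lemma}
\label{holonomy}
If $u\in U_n$, $v\in U_n^-$ and $u^{-1}v\in N^-LN$, then
$m=\ell(u^{-1}v)$ satisfies $m\in H$ and $a(m)\in\fb_n$.
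\end{lemma}

\begin{proof}
Write $u^{-1}v=v'mu'$. The faces $\tau=v\tau_0$ and $\tau'=u\tau_0'$ are
opposite. Apply Lemma \ref{slices} first to $v\in N_{\tau_0'}$, and then
to $vu'^{-1}v^{-1}\in N_\tau$, which maps $\tau_0'$ to $\tau'$. This gives
$$C_n(\tau,\tau')=vu'^{-1}C_n^0=uv'mC_n^0 .$$
Applying it instead to $u\in N_{\tau_0}$ and then to
$uv'u^{-1}\in N_{\tau'}$ gives $C_n(\tau,\tau')=uv'C_n^0$. So $m$
preserves $C_n^0$, and the isometry it induces on $Z_n$ fixes the
circumcenter.
\end{proof}

\subsection{The faces in $F_n$ are chambers}
The group $H$ is the normalizer of $\fl\cap\fk$ in $L$, so it is Zariski
closed in $L$. Its Lie algebra is $\fh=(\fl\cap\fk)\oplus\fa_I$. By Lemma
\ref{holonomy} and density, $\ell(u^{-1}v)\in H$ for all
$(u,v)\in N\times N^-$ for which it is defined. For $Z\in\fn^-$ and small
$t$ we have
\begin{equation}
\label{derivative}
\ell(u^{-1}\exp tZ)=\ell\big(\exp(t\Ad(u^{-1})Z)\big).
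\end{equation}
Differentiating in $t$ and then in $u$, we find that the $\fl$-component
of $[Z',Z]$ lies in $\fh$ for all $Z'\in\fn$. For $\al\in I$, take a
nonzero $Z\in\fg_{-\al}$ and let $Z'$ be its image under the Cartan
involution. Then $[Z',Z]$ is a nonzero multiple of the vector dual to
$\al$, which therefore lies in $\fh\cap\fa=\fa_I$. So $I$ is orthogonal
to $\Pi\setminus I$. Since $I$ is spread, $I=\Pi$.

\subsection{The subspace $\fb_n$ is all of $\fa$}
The condition $a(m)\in\fb_n$ need not be algebraic, so a further argument
is required. We use Wilkie's theorem that the real field with the
exponential function is o-minimal \cite{Wil96}, in the following form. If
a family of subsets of $\R^p$ is definable in this structure and all its
members are discrete, then their cardinalities are uniformly bounded
\cite[Chapter 3]{vdD98}. For the nondegenerate solutions considered
below, such bounds go back to Khovanskii \cite{Kho91}.

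Suppose that for almost all $n$ there is a nonzero $\nu_n\in\fa$
orthogonal to $\fb_n$. The set $J=\{\al\in\Pi\mid\al(\nu_n)\neq0\}$ is the
same for almost all $n$. Let $N_J\subset N$ and $N_J^-\subset N^-$ be the
unipotent radicals of the standard parabolic subgroup $P_J$ of type $J$
and of its opposite. Put $\psi_n(g)=\br{\nu_n,a(\ell(g))}$.

For $\al\in\Pi$, let $\delta_\al(g)$ be the determinant of the block of
$\Ad(g)$ which maps the nilradical of the maximal parabolic of type
$\{\al\}$ to itself. On $N^-LN$, the function $\log|\delta_\al|$ is a
positive multiple of $\br{\omega_\al,a\circ\ell}$, where $\omega_\al$
spans the corresponding edge of $\De$. Hence
\begin{equation}
\label{logs}
\psi_n=\sum_{\al\in J}c_{n,\al}\log|\delta_\al|,\qquad c_{n,\al}\in\R .
\end{equation}
We use this formula to define $\psi_n$ wherever it makes sense. It is
invariant under right multiplication by $N^-\cap P_J$. Let $\bar U_n$ be
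the image of $U_n^-$ under the projection
$N^-=N_J^-(N^-\cap P_J)\to N_J^-$. This is a dense sequence.

Extend the inner product on $\fa$ to an invariant nondegenerate symmetric
form $B$ on $\fg$. By \eqref{derivative}, the differential at the
identity of the function $v\mapsto\psi_n(u^{-1}v)$ on $N_J^-$ is
$$Z\mapsto B(\Ad(u)\nu_n-\nu_n,Z).$$
The vectors $\Ad(u)\nu_n-\nu_n$ with $u\in N$ span an ideal of $\fn$ which
lies in $\fn_J$ and contains $\fg_\al$ for all $\al\in J$. So they span
$\fn_J$. By density, for almost all $n$ there are $u_1,\dots,u_p\in U_n$
for which they form a basis of $\fn_J$. The map
$$\Psi_n(v)=\big(\psi_n(u_1^{-1}v),\dots,\psi_n(u_p^{-1}v)\big),
\qquad v\in N_J^-,$$
then has nonzero Jacobian at the identity. By \eqref{logs}, this Jacobian
is a rational function of bounded degree.

By Lemma \ref{holonomy}, after removing proper subvarieties of bounded
degree from $U_n^-$, we may assume that $\bar U_n$ consists of
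nondegenerate zeros of $\Psi_n$. Such zeros are isolated. As the
parameters $c_{n,\al}$ and $u_i$ vary, the sets of nondegenerate zeros
form a definable family. So $|\bar U_n|$ is bounded, which contradicts
density. This proves Proposition \ref{topdim}. \qed

\section{Convex sets with large circumradius}
\label{construction}

\subsection{A family of convex functions on the plane}
Let $E=\{x\in\R^3\mid x_1+x_2+x_3=0\}$. A {\em state} is an element
$s=(s_1,s_2,s_3)$ of $\{0,1,*\}^2\times\{0,1\}$.

\begin{lemma}
\label{plane}
There are $\eta>0$ and continuous, piecewise linear, positively
homogeneous functions $\phi_s:E\to\R$ such that the following holds for
all $\kappa$ close to $\frac12$, with $x_0=x_1+\kappa x_2$.
\begin{enumerate}
\item $\phi_s$ is convex unless $s_1=s_2=*$.
\item If $s$ and $s'$ differ only in the $i$-th entry, then
$\phi_s-\phi_{s'}$ is supported in $\{x_i\leq-\eta|x|\}$. If these entries
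are $1$ and $*$, it is also supported in $\{x_0\leq-\eta|x|\}$.
\item If $i\in\{1,2\}$ and $s_i=0$, then $\phi_s(x)\geq x_{i+1}$.
\item $\phi_{000}(2,-1,-1)=\phi_{*01}(-3,5,-2)=\phi_{0*0}(-1,-1,2)
=-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The table lists eleven vectors in cyclic order and prescribes values at
some of them. A vector with no prescribed value is skipped. We extend
$\phi_s$ linearly to the sectors between consecutive remaining vectors.
$$
\begin{array}{l|l}
\text{vector}&\text{value of }\phi_s\\ \hline
v_1=(1,-1,0)&30\text{ if }s_2=0,\quad 62\text{ otherwise}\\
v_2=(2,-1,-1)&-1/2\text{ if }s_2=s_3=0\\
v_3=(1,0,-1)&34\text{ if }s_3=0,\quad 63\text{ otherwise}\\
v_4=(0,1,-1)&69\text{ if }s_3=0,\quad 34\text{ otherwise}\\
v_5=(-1,2,-1)&8\text{ if }s_1\neq0\text{ and }s_3=1\\
v_6=(-3,5,-2)&-1/2\text{ if }s_1=*\text{ and }s_3=1\\
v_7=(-1,1,0)&65\text{ if }s_1=0,\quad 36\text{ otherwise}\\
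v_8=(-1,0,1)&32,\ 65,\ 95\text{ for }s_1=0,\ 1,\ *\\
v_9=(-1,-1,2)&-1/2\text{ if }s_1=0\text{ and }s_2=*\\
v_{10}=(0,-1,1)&30\text{ if }s_2=*,\quad 61\text{ otherwise}\\
v_{11}=(1,-2,1)&91\text{ if }s_2\neq0
\end{array}
$$
Convexity amounts to one inequality for each triple of consecutive
vectors. The triples with middle vector $v_2$, $v_6$ or $v_9$ are
trivial. Here are all the others, each with its least favorable values.
$$
\begin{array}{ll|ll}
2v_1=v_{10}+v_2&60<61-1/2 &5v_7=v_6+2v_8&180<-1/2+190\\
v_1=v_{10}+v_3&30<61+63 &2v_7=v_5+v_8&72<8+65\\
2v_1=v_{11}+v_3&124<91+34 &v_7=v_4+v_8&65<34+32\\
2v_3=v_2+v_4&68<-1/2+69 &2v_8=v_7+v_9&64<65-1/2\\
v_3=v_1+v_4&63<30+34 &3v_{10}=v_9+v_{11}&90<-1/2+91\\
2v_4=v_3+v_5&68<63+8 &2v_{10}=v_8+v_{11}&122<32+91\\
v_4=v_3+v_7&69<34+36 &v_{10}=v_8+v_1&61<32+30\\
3v_5=v_4+v_6&24<34-1/2 &v_{11}=v_{10}+v_1&91<30+62\\
v_5=v_4+v_7&8<34+36 &v_8=v_7+v_{10}&65<36+30
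\end{array}
$$
The last entry assumes $s_1\neq*$. For $s_1=*$ it reads $95<36+61$, and
this is where we use $s_2\neq*$. This proves (1). Property (3) holds with
strict inequality at each vector used, and (4) is clear.

Write $[v_i,v_j]$ for the sector from $v_i$ to $v_j$ in the cyclic order.
Changing $s_1$, $s_2$ or $s_3$ affects $\phi_s$ only in
$$[v_4,v_{10}]=\{x_1\leq0\},\qquad[v_8,v_3]=\{x_2\leq0\},\qquad
[v_1,v_7]=\{x_3\leq0\},$$
respectively. Exchanging $1$ and $*$ affects it only in
$[v_5,v_{11}]=\{2x_1+x_2\leq0\}$. The eight vectors bounding these
half-planes are distinct. Move each of them slightly into the interior of
its half-plane, keeping the prescribed values. The strict inequalities
persist, and now (2) holds as well.
\end{proof}

Put $\br x=\sqrt{1+|x|^2}$ and $\delta=\frac1{100}$. Convolve $\phi_s$
with an even, smooth, compactly supported probability density, and add
$\delta\br x$. Call the result $\tilde\phi_s$. It is smooth, its first
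and second derivatives are bounded, and it still satisfies (3). Unless
$s_1=s_2=*$, its Hessian is at least $\delta\br x^{-3}$. Property (2)
holds with the sets $\{x_i\leq-\eta|x|+c_*\}$, $0\leq i\leq3$, for a
constant $c_*$. We call the points of the $i$-th set {\em $i$-deep}.

\subsection{Horospherical coordinates}
Let $X$ be irreducible of rank $r\geq3$. We can number the simple roots
so that $\al_1$ is an end of the Dynkin diagram and generates, with
$\al_2$, a subsystem of type $A_2$. Put $\beta=\al_1+\al_2$. For a
regular unit vector $\zeta\in\De$ write $\br{\zeta,\cdot}=\sum k_j\al_j$,
where $k_j>0$. Since $\al_1(\zeta)=|\al_1|^2(k_1-k_2/2)$, we can fix
$\zeta$ so that $\kappa=k_1/k_2$ is allowed in Lemma \ref{plane}.

Let $N$ be the unipotent group of the Iwasawa decomposition. Identify
$N\times\fa$ with $X$ by $(n,a)\mapsto n\exp(a)o$. Let $n_j$ and
$n_\beta$ be the components of $\log n$ in $\fg_{\al_j}$ and $\fg_\beta$,
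and put
$$m_1=n_\beta-\tfrac12[n_1,n_2],\qquad
m_2=n_\beta+\tfrac12[n_1,n_2]-e .$$
Here $e\in\fg_\beta$ is fixed, and so large that
\begin{equation}
\label{exclusive}
\max(|n_1|,|n_2|,|m_1|,|m_2|)\geq1\quad\text{everywhere.}
\end{equation}
The derivatives along the left invariant field $Z\in\fn$ are
\begin{equation}
\label{bch}
Zn_j=Z_j,\qquad Zm_1=Z_\beta-[Z_1,n_2],\qquad Zm_2=Z_\beta+[n_1,Z_2].
\end{equation}

The left invariant fields of the group $N\exp(\fa)$ are spanned by the
constant fields on $\fa$ and the fields $e^{\al(a)}Z$ with $Z\in\fg_\al$.
They are parallel along the flats $\{n\}\times\fa$. Split a tangent
vector as $v=v_\fa+v_\fn$, with $v_\fn=\sum v_\al$, and extend it to a
left invariant field. Then
\begin{equation}
\label{hessian}
\nabla^2f(v,v)=v_\fa v_\fa f+2v_\fa v_\fn f+v_\fn v_\fn f
-(\nabla_{v_\fn}v_\fn)f .
\end{equation}
The vector $\nabla_{v_\fn}v_\fn$ has length $O(|v_\fn|^2)$, and its
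$\fa$-component is dual to $\sum|v_\al|^2\al$. Hence there is $c_0>0$
such that, if $f$ depends only on $a$ and its gradient is close to
$-\zeta$, then
\begin{equation}
\label{flat}
\nabla^2f(v,v)\geq v_\fa v_\fa f+c_0|v_\fn|^2 .
\end{equation}

\subsection{The convex set}
We use three parameters, chosen in this order: $\mu>0$ is small,
$\eps\in(0,\mu/2)$ is much smaller, and $R$ is large. Put
$$y_j=k_j(\al_j(a)+R),\qquad x=(y_1,y_2,-y_1-y_2)\in E,\qquad
\bar y=\frac1{r-2}\sum_{j\geq3}y_j .$$
Note that $x_0=k_1(\beta(a)+2R)$.

Let $\chi$ denote a smooth function on a root space with values in
$[0,1]$, equal to $1$ at the origin and to $0$ outside the open unit
ball. For $i=1,2$ and $j\geq3$ define weights
\begin{gather*}
w_i(0)=1-\chi(n_i),\qquad w_i(1)=\chi(n_i)(1-\chi(m_i)),\qquad
w_i(*)=\chi(n_i)\chi(m_i),\\
w_j(0)=1-\chi(n_j),\qquad w_j(1)=\chi(n_j),
\end{gather*}
and let
$$\Phi_j=\sum_sw_1(s_1)\,w_2(s_2)\,w_j(s_3)\,\tilde\phi_s(x).$$
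This is a convex combination. By \eqref{exclusive}, the states with
$s_1=s_2=*$ have weight zero. Put
\begin{align*}
b_j&=-\sum_{p=1}^ry_p-\mu(y_j-\bar y)+\eps\delta\br{y_j},&
f_j&=b_j+\eps\Phi_j,\\
d_i&=\arsinh\big((|n_i|-3)_+\,e^{-\al_i(a)}\big),&
g_{ij}&=b_j+\eps x_{i+1}+\mu d_i .
\end{align*}
We define $C\subset X$ by requiring, for all $j\geq3$ and $i=1,2$,
\begin{equation}
\label{defC}
f_j\leq0,\qquad\text{and}\qquad g_{ij}\leq0\ \text{ if }|n_i|\geq2 .
\end{equation}
The second condition serves to control the brackets in \eqref{bch}. Where
$1\leq|n_i|\leq3$ we have $g_{ij}\leq f_j$, by Lemma \ref{plane}(3). So
$C$ is locally an intersection of sets $\{f_j\leq0\}$ and
$\{g_{ij}\leq0\}$. In particular it is closed.

\begin{lemma}
\label{gconvex}
For small $\mu$, the functions $g_{ij}$ are convex on $X$.
\end{lemma}

\begin{proof}
For a unit vector $Z\in\fg_{\al_i}$, put $u=(\br{Z,n_i}-3)e^{-\al_i(a)}$
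and $h=\arsinh u$. Then $d_i$ is the supremum of the functions $h_+$.
Where $u>0$, put $A=u(1+u^2)^{-3/2}$. Direct computation gives
$|dh|=O(1)$ and
$$v_\fa v_\fa h=A\,\al_i(v_\fa)^2,\qquad
v_\fa v_\fn h=O\big(uA\,|\al_i(v_\fa)|\,|v_\fn|\big),\qquad
v_\fn v_\fn h=O(|v_\fn|^2).$$
Since $(uA)^2\leq A$, formula \eqref{hessian} gives
$\nabla^2h(v,v)\geq-O(|v_\fn|^2)$. By \eqref{flat}, the function
$g=b_j+\eps x_{i+1}$ is convex, and $g+\mu h$ has nonnegative Hessian on
$\{h>0\}$ if $\mu$ is small. Hence $g+\mu h_+$ is convex, and so is
$g_{ij}$.
\end{proof}

\begin{lemma}
\label{fconvex}
For small $\eps$ and large $R$, the function $f_j$ is convex near every
point of $C$ at which it vanishes.
\end{lemma}

\begin{proof}
Below, $c$ and $\eta'$ denote positive constants which may depend on
$\mu$, but not on $\eps$, on $R$, or on the point.

{\em Step 1: Bounds at the given point.} Either $d_i=0$ or
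$g_{ij}\leq f_j$. So $d_i\leq c\eps\br x$, and
\begin{equation}
\label{nbound}
|n_i|<4+e^{\al_i(a)+c\eps\br x},\qquad i=1,2 .
\end{equation}
For $p\geq3$, the inequality $f_p\leq f_j$ gives
$\mu(y_j-y_p)\leq\eps|y_j-y_p|+c\eps\br x$. Hence
$y_j-\bar y\leq c\eps\br x$. The equation $f_j=0$ reads
$$(r-2)y_j=x_3+(r-2-\mu)(y_j-\bar y)+\eps\delta\br{y_j}+\eps\Phi_j .$$
For small $\eps$ it follows that
\begin{equation}
\label{ybound}
y_j<-\eta'|x|+c\qquad\text{if $x$ is $3$-deep.}
\end{equation}
Conditions \eqref{nbound} and \eqref{ybound} are open. We show that they
imply $\nabla^2f_j\geq0$.

{\em Step 2: The weights vary slowly where they matter.} Regard $\Phi_j$
as a function of independent variables $x,n_1,n_2,m_1,m_2,n_j$. Its
partial derivatives of order at most two are $O(\br x)$. By Lemma
\ref{plane}(2), near a given value of $x$ it depends
\begin{itemize}
\item on $n_i$, $i=1,2$, only if $x$ is $i$-deep;
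\item on $m_i$, $i=1,2$, only if $x$ is both $i$-deep and $0$-deep;
\item on $n_j$ only if $x$ is $3$-deep.
\end{itemize}
Call a variable {\em active} if the condition listed for it holds.

By \eqref{bch} and \eqref{hessian}, the first and second covariant
derivatives of $n_p$ are $O(e^{\al_p(a)})$. Those of $m_1$ are bounded by
$$c\big(e^{\beta(a)}+|n_2|e^{\al_1(a)}\big)\leq
c\big(e^{\al_1(a)}+e^{\beta(a)+c\eps\br x}\big),$$
where we used \eqref{nbound}. The same holds for $m_2$ with the indices
exchanged. All these variables are constant along the flats
$\{n\}\times\fa$. The mixed term in \eqref{hessian} involves $v_\fa$ only
through $\al_1(v_\fa)$ and $\al_2(v_\fa)$, or through $\al_j(v_\fa)$ in
the case of $n_j$. Therefore, if $\eps$ is small, every active variable
$u$ satisfies
$$|du(v)|\leq\si|v_\fn|,\qquad|\nabla^2u(v,v)|\leq\si|v_\fn|\,q(v),$$
where
$$\si=ce^{-\eta'|x|-R},\qquad
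q(v)=|v_\fn|+|dx(v)|+e^{-\eta'|y_j|}|dy_j(v)| .$$
For $u=n_j$ this uses \eqref{ybound}.

{\em Step 3.} Freeze the weights at the point under consideration. The
resulting function of $a$ has gradient $-\zeta+O(\mu)$, so \eqref{flat}
applies to it. The chain rule and Step 2 now give
$$\nabla^2f_j(v,v)\geq c_0|v_\fn|^2+\eps\delta\Big(\frac{|dx(v)|^2}{\br x^3}
+\frac{|dy_j(v)|^2}{\br{y_j}^3}\Big)-c\eps\br x\,\si\,|v_\fn|\,q(v).$$
The exponential factors in $\si$ and $q$ dominate the powers of $\br x$
and $\br{y_j}$. So the right hand side is nonnegative once $R$ is large,
independently of the point.
\end{proof}

\begin{prop}
\label{Cconvex}
The set $C$ is convex.
\end{prop}

\begin{proof}
By Lemmas \ref{gconvex} and \ref{fconvex}, $C$ is locally convex. Its
intersection with each flat $\{n\}\times\fa$ is convex. For $n$ in a
compact set and $t$ large, it contains $(n,t\zeta)$. So $C$ is connected.
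A closed, connected, locally convex subset of a Hadamard space is convex,
see \cite{BW12}.
\end{proof}

\section{The proof of Theorems \ref{main} and \ref{example}}

We need the following case of \cite[Theorem 3.1]{KL06}.

\begin{theorem}[Kleiner--Leeb]
\label{KL}
Let $B\subset\tits X$ be a top dimensional subbuilding which is closed in
$\geo X$ and does not lie in the boundary of a proper symmetric subspace.
Then $B=B_1\circ\dots\circ B_l$ with $B_i\subset\tits X_i$, and
$B_i=\tits X_i$ whenever $X_i$ has rank at least $2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If no $k$ works, choose counterexamples $C_n$ such that $\Ch(C_n)$ is
$n$-dense. By Proposition \ref{topdim}, the chambers contained in
$\geo C_n$ form a dense sequence. So, for almost all $n$, the convex set
$\tits C_n$ contains two opposite chambers, and hence an apartment. By
\cite[Prop.~3.10.3]{KL97} it is a top dimensional subbuilding. It is
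closed in $\geo X$.

Let $Z\subset X$ be a proper symmetric subspace. After a translation we
may assume that $o\in Z$. For a chamber $\si$ with parabolic subalgebra
$\fq_\si$, the space $\fq_\si\cap\fp$ is spanned by the directions of the
Weyl sector from $o$ to $\si$. So $\si\subset\geo Z$ if and only if
$\dim(\fq_\si\cap T_oZ)\geq\dim\fa$. This Schubert condition is given by
linear equations in the Pl\"ucker coordinates. It fails for some $\si$,
because the sectors cover $X$. Hence Theorem \ref{KL} applies to
$\tits C_n$ for almost all $n$. Fix such an $n$, and write $C=C_n$ and
$\tits C=B_1\circ\dots\circ B_l$. Each $B_i$ has at least two points.

Put $\hat C_i=X_i$ if $X_i$ has higher rank. Otherwise let $\hat C_i$ be
the closed convex hull of the geodesics with both ends in $B_i$. The
$X_i$-slice of $C$ through any point of $C$ is a closed convex set with
limit set $B_i$, so it contains $\hat C_i$. In particular
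$\geo\hat C_i=B_i$. Changing one coordinate at a time, we find that
$C=C_1\times Y_{\geq2}$, and that $C_1$ contains the product of the rank
$1$ sets $\hat C_i$. This product has the same limit set as $C_1$.
Finally, for a rank $1$ factor the set $\Ch(C)$ projects into $B_i$. So
$B_i$ is infinite if $\Ch(C)$ is Zariski dense. Thus $C$ is not a
counterexample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rays}]
Let $m$ be the dimension of the space of forms of degree $k(X)$, modulo
those vanishing on $\F$. The $m$-tuples on which evaluation is injective
form a nonempty Zariski open set, and each of them is $k(X)$-dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semigroup}]
A Zariski dense subsemigroup contains an $\R$-regular element $\gamma$,
see \cite{Pra94,Ben97}. For $p\in C$, the points $\gamma^np$ converge to
a regular point $\xi\in\geo C$. Since $\Ga\xi\subset\geo C$, the set
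$\Ch(C)$ contains a $\Ga$-orbit in $\F$, which is Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $C$ be the closed convex set \eqref{defC}. Every ideal point is the
endpoint of a ray $t\mapsto(n,tv)$ with $|v|=1$. Its Tits distance from a
point of the chamber $\De$ is the corresponding angle in $\fa$. Along
this ray, $f_j$ and $g_{ij}$ have asymptotic slope $-\br{\zeta,v}+O(\mu)$,
uniformly in $n$. Every flat $\{n\}\times\fa$ meets $C$. So there is
$\vartheta=O(\mu)$, $\vartheta>0$, such that the closed Tits balls
satisfy
\begin{equation}
\label{balls}
\bar B\big(\zeta,\tfrac\pi2-\vartheta\big)\subset\tits C\subset
\bar B\big(\zeta,\tfrac\pi2+\vartheta\big).
\end{equation}
Thus $\zeta$ lies in $\tits C$ and has no antipode there, so $\tits C$ is
not a building. We take $\mu$ so small that $\bar B(\zeta,2\vartheta)$
lies in the chamber $\De$.

Let $x$ be one of the three vectors in Lemma \ref{plane}(4), and let $s$
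be the state paired with it there. Define $\xi\in\zeta^\perp$ by
$$k_1\al_1(\xi)=x_1,\qquad k_2\al_2(\xi)=x_2,\qquad
k_j\al_j(\xi)=\frac{x_3}{r-2}\quad(j\geq3).$$
Put $s_j=s_3$ for $j\geq3$. Choose $n\in N$ with $|n_p|=2$ if $s_p=0$ and
$n_p=0$ otherwise, and with $n_\beta=e$ if $s_2=*$ and $n_\beta=0$
otherwise. On the flat $\{n\}\times\fa$ we then have
$\Phi_j=\tilde\phi_s$, and the second condition in \eqref{defC} follows
from the first. In the direction $\xi$, each $f_j$ has asymptotic slope
at most $\eps(-\frac12+2\delta|x|)<0$. The slope remains negative in the
direction $\xi-t\zeta$ for small $t>0$.

This gives three points of $\tits C$, represented in three different
flats by vectors $\xi_i-t\zeta$, where $8\xi_1+3\xi_2+7\xi_3=0$. For a
unit vector $z\in\bar B(\zeta,2\vartheta)$ we get
$$8\br{z,\xi_1-t\zeta}+3\br{z,\xi_2-t\zeta}+7\br{z,\xi_3-t\zeta}
\leq-18t\cos2\vartheta .$$
So one of the three points has distance at least $\frac\pi2+\vartheta'$
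from $z$, where $\vartheta'>0$ does not depend on $z$. If
$z\in\tits X$ lies outside $\bar B(\zeta,2\vartheta)$, prolong a geodesic
from $z$ to $\zeta$ inside an apartment. By \eqref{balls} we reach a
point of $\tits C$ at distance at least $\frac\pi2+\vartheta$ from $z$.
Hence the circumradius of $\tits C$ in $\tits X$ exceeds $\frac\pi2$.

The limit set of a horoball is a ball of radius $\frac\pi2$, so $C$ lies
in no horoball. On a ball of fixed radius about $(1,t\zeta)$, the
coordinate $n$ tends to $1$ as $t\to\infty$, while $a-t\zeta$ stays
bounded. So $C$ contains arbitrarily large balls. A tubular neighborhood
of a proper symmetric subspace does not.
\end{proof}

\end{document}
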